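# 2+1 KdV(N) Equations: Soliton Rigidity and the Global Painlevé Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gürses and Pekcan conjectured that their $2+1$ KdV($2n+4$) equations have 3-soliton solutions and pass the Painlevé test for every $n$. We prove the conjecture and strengthen both halves of it. The multi-soliton solutions satisfy no polynomial differential equation other than the consequences of the given one. We find all dispersion relations for which solitons of KdV form satisfy any polynomial differential equation. Every local holomorphic solution has the form $f_x/f$ with $f$ entire in $x$.

## 1 Introduction

The KdV6 equation, found by Karasu-Kalkanlı et al. [1] and studied by Kupershmidt [2], led to a series of non-evolutionary equations built from recursion operators [3]. Gürses and Pekcan [4] carried the construction to $2+1$ dimensions. With $D=\partial_x$ and $R=D^2+8u+4u_xD^{-1}$, their $2+1$ KdV($2n+4$) equation is

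$$R(u_t+R^nu_x)+u_y=0,\qquad n\ge1. \tag{1}$$

For $n=1,2,3$ they gave 3-soliton solutions and ran the Painlevé test [5] by computer. They observed that the solitons differ from those of KdV only in the dispersion relation, and they conjectured both properties for all $n$.

Neither test describes the general solution. An equation may have KdV-type solitons merely because it has an integrable reduction, as in Sakovich's example [6]. The Painlevé test examines formal series and does not exclude other singularities. We close both gaps for (1), which we regard as a member of Calogero's family [7]

$$P(R)u_t+Q(R)u_y+S(R)u_x=0, \tag{2}$$

where $P,Q,S$ are polynomials and $(P,Q)\neq(0,0)$. The main results are the following.

- Solitons of KdV form with a given dispersion relation satisfy a nonzero polynomial differential equation, of any order and form, exactly when the dispersion relation comes from (2) (Theorem 2).
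- For (1), every such equation is a consequence of (1). Hence the solitons approximate every finite jet of every solution (Theorem 3).
- Every local holomorphic solution of (1) extends meromorphically to all complex $x$. Hence (1) has the Painlevé property itself, in Ward's sense [8] (Theorem 4).

The conjecture as stated in [4] follows from Theorems 1 and 5.

Theorem 1 is a short application of classical formulas [9, 10]; see [7, 11] for related soliton constructions. Earlier soliton classifications, such as [12, 13], fix the shape of the equation in advance. Jet density of finite-gap solutions of some $1+1$-dimensional systems is studied in [14]. The closest predecessor of Theorem 4 is Domrin's theorem for $1+1$-dimensional soliton equations of parabolic type [15, 16]. We follow his strategy of a Gevrey estimate followed by a Fredholm determinant. His theorem does not cover (1), whose Lax pair contains the vector field $\mu\partial_t+\partial_y$, where $\mu$ is the spectral parameter. The resonances of the KdV hierarchy on all branches were found in [17].

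## 2 2+1 KdV(2n+4) Family and N-Soliton Solutions

Put $u=v_x$ and $K=D^3+8uD+4u_x$. The Lenard polynomials have no constant term and satisfy $G_0=u$, $DG_{j+1}=KG_j$, so that $R^ju_x=DG_j$. We use their standard properties [18]. Each $G_j$ is a variational derivative. It is homogeneous of weight $2j+2$ when $D^iu$ has weight $i+2$. It contains $D^{2j}u$ with coefficient $1$ and $u^{j+1}$ with a positive coefficient.

The local form of (1) is

$$E_n[v]:=v_{xy}+Kv_t+DG_{n+1}=0. \tag{3}$$

For (2), let $d=\max(\deg P,\deg Q)$ and $X=P(\mu)\partial_t+Q(\mu)\partial_y=\sum_j\mu^jX_j$. Equation (2) means that there is a polynomial $B=\sum_{0\le j<d}B_j(x,t,y)\mu^j$ with

$$(K-\mu D)B=Xu+S(R)u_x. \tag{4}$$

The $B_j$ are the nonlocal variables. Equation (3) is the case $P=\mu$, $Q=1$, $S=\mu^{n+1}$, $B=-v_t$.

For $p=(k,\omega,\ell)$ write $\theta_p=kx+\omega t+\ell y$. An *$N$-soliton* is a function $v=f_x/f$ with

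$$f=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I}f_i\prod_{\substack{i,j\in I\\ i<j}}A(k_i,k_j),\qquad f_i=c_ie^{\theta_{p_i}},\qquad A(k,k')=\Big(\frac{k-k'}{k+k'}\Big)^2. \tag{5}$$

All parameters are complex, and $k_i+k_j\ne0$ for all $i,j$. We put $\chi_i=c_i\,\partial v/\partial c_i$.

**Theorem 1.** *If $P(k_i^2)\omega_i+Q(k_i^2)\ell_i+k_iS(k_i^2)=0$ for all $i$, then the $N$-soliton satisfies (4). In particular, for all $n$ and $N$ it satisfies (3) when*

$$\omega_i=-k_i^{2n+1}-\ell_i/k_i^2. \tag{6}$$

*Proof.* By Cauchy's determinant formula, $f=\det(\mathbf 1+C)$, where $C_{ij}=2g_ig_j/(k_i+k_j)$ and $g_i^2=k_if_i$. Put $\Lambda=\operatorname{diag}(k_i/2)$ and $\psi=(\mathbf 1+C)^{-1}g$. Then $g_x=\Lambda g$ and $C_x=\Lambda C+C\Lambda=gg^T$. Hence $v=g^T\psi$, and differentiation in $c_i$ gives $\chi_i=\psi_i(g-C\psi)_i=\psi_i^2$.

Differentiate $(\mathbf 1+C)\psi=g$ twice in $x$ and use $C\Lambda^2-\Lambda^2C=gg^T\Lambda-\Lambda gg^T$. This gives

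$$(\mathbf 1+C)(\psi_{xx}-\Lambda^2\psi)=-2gg^T(\psi_x+\Lambda\psi)=-2ug.$$

So $\psi_{i,xx}+2u\psi_i=\frac14k_i^2\psi_i$, and therefore $K\chi_i=k_i^2D\chi_i$.

Since $u=\sum k_i\chi_i$, induction gives $G_j=\sum k_i^{2j+1}\chi_i$. No integration constants appear: for $k_i,c_i>0$ both sides vanish as $x\to-\infty$, and the identity is rational in $k_i,f_i$. Now take

$$B=\sum_i\frac{(P(\mu)-P(k_i^2))\,\omega_i+(Q(\mu)-Q(k_i^2))\,\ell_i}{k_i^2-\mu}\,\chi_i .$$

Then

$$(K-\mu D)B=\sum_i\big(P(\mu)\omega_i+Q(\mu)\ell_i+k_iS(k_i^2)\big)D\chi_i,$$

which is (4). In the case (6) we have $B=-\sum\omega_i\chi_i=-v_t$. ∎

## 3 Equations Sharing the KdV Soliton Structure

For $\Sigma\subset\mathbb C^3$, a *$\Sigma$-soliton* is an $N$-soliton, with any $N\ge0$, all of whose $p_i$ lie in $\Sigma$. A *differential polynomial* is a polynomial in $v$ and finitely many of its derivatives in $x,t,y$. We take the coefficients to be constant. This loses nothing: the set of $\Sigma$-solitons is translation invariant, so variable coefficients can be frozen at any point.

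**Theorem 2.** *Let $\Sigma$ be the graph $\omega=\Omega(k,\ell)$ of a holomorphic function on a connected open subset of $\mathbb C^2$. Some nonzero differential polynomial vanishes on all $\Sigma$-solitons if and only if*

$$\Omega=-\frac{Q(k^2)\,\ell+k\,S(k^2)}{P(k^2)} \tag{7}$$

*for some polynomials $P\ne0$, $Q$, $S$.*

**Theorem 3.** *Let $\Sigma$ be the surface $k^{2n+3}+k^2\omega+\ell=0$, where $n\geq1$. A differential polynomial vanishes on all $\Sigma$-solitons if and only if it lies in the ideal generated by $E_n$ and its derivatives.*

**1. Linearization at a soliton.**

Let $\Sigma$ be an irreducible algebraic variety on which $k$ is not constant. Suppose that a nonzero differential polynomial $F$ vanishes on all $\Sigma$-solitons. Among such polynomials in the same derivatives of $v$, choose $F$ of least degree.

Some first partial derivative of $F$ is a nonzero polynomial of lower degree, so it fails to vanish on some $\Sigma$-soliton $v=f_x/f$. After a translation we have $f(0)\neq0$, and the functional

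$$\mathcal Lg=\frac{d}{d\epsilon}F[v+\epsilon g](0)\Big|_{\epsilon=0}=\sum_\alpha l_\alpha\,\partial^\alpha g(0)$$

is nonzero.

Let $f^k$ be $f$ with each $f_i$ multiplied by $A(k,k_i)$. Let $f^{k,k'}$ be the result of doing this for both $k$ and $k'$. Define

$$\Pi(p)=\mathcal L\,D\big(e^{\theta_p}f^k/f\big).$$

This is polynomial in $\omega,\ell$ and rational in $k$.

Give $(k,\omega,\ell)$ positive integer weights $(1,w_2,w_3)$, and put $p(s)=(sk,s^{w_2}\omega,s^{w_3}\ell)$. Let $\sigma\neq0$ be the part of $\sum l_\alpha p^\alpha$ of top weight $W$. If $g_s\to1$ in all derivatives at the origin as $s\to\infty$, Leibniz's rule gives

$$s^{-W}\mathcal L\big(e^{\theta_{p(s)}}g_s\big)\to\sigma(p). \tag{8}$$

Since $f^k/f\to1$ as $k\to\infty$, we obtain

$$s^{-W-1}\,\Pi(p(s))\to k\,\sigma(p)\qquad(k\ne0). \tag{9}$$

In particular $\Pi\not\equiv0$.

**Lemma 1.** *Let $p\in\Sigma$ with $k\ne0,\pm k_i$. Then $\Pi(p)=0$. If also $p'\in\Sigma$ and $k'=-k$, then $\Pi$ vanishes at $p+s(p+p')$ for every $s\in\mathbb C$.*

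*Proof.* Adding two solitons with wave vectors $p,\tilde p\in\Sigma$ replaces $f$ by

$$f+c\,e^{\theta_p}f^k+\tilde c\,e^{\theta_{\tilde p}}f^{\tilde k}+c\,\tilde c\,A(k,\tilde k)\,e^{\theta_{p+\tilde p}}f^{k,\tilde k}. \tag{10}$$

Setting $\tilde c=0$ and differentiating at $c=0$ gives $\Pi(p)=0$.

Now let $\tilde p\to p'$ in $\Sigma$ with $\tilde k\neq-k$, which is possible because $\Sigma$ is irreducible. Put $\tilde c=b/(c\,A(k,\tilde k))$, with $b$ and $c\neq0$ small. Then $\tilde c\to0$. Also $f^{k,\tilde k}\to f$, because $A(k,k_i)A(-k,k_i)=1$. So (10) tends to

$$(1+be^{\theta_{p+p'}})f+c\,e^{\theta_p}f^k.$$

The factor $1+be^{\theta_{p+p'}}$ does not depend on $x$. Hence $F$ vanishes at the origin on

$$D\log\Big(f+\frac{c\,e^{\theta_p}f^k}{1+be^{\theta_{p+p'}}}\Big).$$

Differentiate at $c=0$ and expand in $b$. This gives $\Pi(p+j(p+p'))=0$ for $j=0,1,2,\dots$. The left side is a polynomial in $j$, so it vanishes identically. ∎

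**2. Proof of Theorem 2.**

*Necessity.* The derivatives of a soliton at the origin are rational in $p_i,c_i$. We may therefore replace $\Sigma$ by its Zariski closure, which is irreducible. It is not all of $\mathbb C^3$, because $\Pi\not\equiv0$ vanishes on it. So it is a surface $H=0$, where $H$ is irreducible and involves $\omega$.

For generic $k$ consider the plane curves

$$\mathcal C=\{(\omega,\ell):H(k,\omega,\ell)=0\},\qquad \mathcal C'=\{(\omega,\ell):H(-k,-\omega,-\ell)=0\}.$$

By Lemma 1, the nonzero polynomial $\Pi(k,\cdot,\cdot)$ vanishes on every line joining a point of $\mathcal C$ to a different point of $\mathcal C'$. There are therefore only finitely many such lines.

All but finitely many points of $\mathcal C'$ lie on only one of these lines. For such a point, $\mathcal C$ is contained in that line. So $\mathcal C$ is a line and contains the point. Hence $\mathcal C=\mathcal C'$ is a line.

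For generic $(k,\ell)$ the irreducible polynomial $H$ has $\deg_\omega H$ distinct roots $\omega$. Thus $\deg_\omega H=1$, and $\Omega=\alpha(k)\ell+\beta(k)$ with $\alpha,\beta$ rational. The equality $\mathcal C=\mathcal C'$ says that $\alpha$ is even and $\beta$ is odd. This is (7).

*Sufficiency.* By Theorem 1 the solitons satisfy (4). If $d=0$, this is already a differential polynomial. For $d\geq1$ we eliminate $B$.

Let $Y$ be the vector of the $3d$ functions $B_j,DB_j,D^2B_j$, and let $\mathcal A=\mathbb C[u,u_x,u_{xx},\dots]$. The coefficients of $\mu^0,\dots,\mu^{d-1}$ in (4) express each $D^3B_j$ through $Y$, $X_ju$ and elements of $\mathcal A$. The coefficient of $\mu^d$ is $X_du=-DB_{d-1}$. Differentiating it repeatedly gives

$$D^iX_du=L_i(Y)+T_i,\qquad 0\le i\le3d.$$

Here $L_i$ is a linear form over $\mathcal A$. The term $T_i$ is a differential polynomial in which $t$- and $y$-derivatives occur only as $D^{i'}X_ju$ with $i'<i$.

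The $3d+1$ forms $L_i$ satisfy a relation $\sum_{i\le i_0}\beta_iL_i=0$ with $\beta_i\in\mathcal A$ and $\beta_{i_0}\ne0$. So $\sum\beta_i(D^iX_du-T_i)$ vanishes on all $\Sigma$-solitons. It is nonzero, because the term $\beta_{i_0}D^{i_0}X_du$ cannot cancel. ∎

For example, the functions (5) with the KP dispersion relation $\omega=-k^3-\ell^2/k$ have no polynomial differential equation for $v$ in common.

**3. Proof of Theorem 3.**

One direction is Theorem 1. For the other, note that $E_n$ equals $D^{2n+4}v$ plus terms of lower order in $x$. Modulo $E_n$ and its derivatives, every differential polynomial therefore reduces to one of order at most $2n+3$ in $x$. Suppose that a nonzero reduced polynomial vanishes on all $\Sigma$-solitons.

Apply item 1 with the weights $(1,2n+1,2n+3)$, which preserve $\Sigma$. By Lemma 1 and (9), $\sigma$ vanishes on $\Sigma$. Since $\deg_k\sigma\le2n+3$,

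$$\sigma=(k^{2n+3}+k^2\omega+\ell)\,\sigma_1(\omega,\ell). \tag{11}$$

To show that $\sigma_1=0$, take $\tilde k=-k+\epsilon$ in (10), keep $\tilde\ell$ fixed, and let $\epsilon\to0$. The coefficient of $c\tilde c$ in the equation $F=0$ gives

$$A(k,\tilde k)\,\mathcal LD\big(e^{\theta_{p+\tilde p}}f^{k,\tilde k}/f\big)=O(1),\qquad A(k,\tilde k)\sim4k^2/\epsilon^2 .$$

We have $A(k,k_i)A(\tilde k,k_i)=1+4\epsilon k_i/(k^2-k_i^2)+O(\epsilon^2)$. Therefore

$$D\big(e^{\theta_{p+\tilde p}}f^{k,\tilde k}/f\big)=\epsilon\,e^{\eta(t-k^2y)}\Phi_k+O(\epsilon^2),\qquad \Phi_k=1+\sum_i\frac{4k_i\chi_i}{k^2-k_i^2},$$

where $\eta=-(\ell+\tilde\ell)/k^2$ is arbitrary. It follows that $\mathcal L(e^{\eta(t-k^2y)}\Phi_k)=0$.

As $\Phi_k\to1$ for $k\to\infty$, formula (8) gives $\sigma(0,\eta,-k^2\eta)=0$ for all $\eta$ and all $k\neq0$. By (11), $\sigma_1=0$. This contradicts $\sigma\neq0$. ∎

**Corollary 1.** *Fix $M$. There is an $N$ such that the $M$-jet at the origin of every local holomorphic solution of (3) is a limit of $M$-jets of $N$-solitons satisfying (6).*

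*Proof.* The $M$-jet of a solution is a polynomial function of finitely many derivatives of order at most $2n+3$ in $x$. Map the parameters of the $N$-solitons to these derivatives. The Zariski closures of the images are irreducible and increase with $N$, so they stabilize. By Theorem 3 they stabilize at the whole space. By Chevalley's theorem the image then contains a dense open set. ∎

## 4 Painlevé Property of 2+1 KdV(2n+4) Equations for All n

Write $S=\sum S_j\mu^j$ and put

$$a=4B-\sum_jS_j\Big(\mu^j+4\sum_{0\le i<j}G_i\,\mu^{j-1-i}\Big).$$

The operator $K-\mu D$ sends the expression in parentheses to $4DG_j$. So (4) is equivalent to

$$(K-\mu D)a=4Xu. \tag{12}$$

For the data of (3), the identity $4E_n[v]=4Xu-(K-\mu D)a$ holds for every $v$.

**1. Meromorphic continuation.**

**Theorem 4.** *Let $\deg S>d$, and let $U\subset\mathbb C^2$ be a domain. Suppose that $v$ and $B$ are holomorphic near $\{0\}\times U$ and satisfy (4). Then $v=f_x/f$ for a function $f$ holomorphic on $\mathbb C\times U$ with $f(0,t,y)=1$. In particular, this holds for (3) for every $n\ge1$.*

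*Proof. Step 1: a Riccati series.* Put $\mu=4z^2$. There is a unique formal series $w=z+\rho$, with $\rho=\sum_{j\ge1}\rho_jz^{-j}$, such that

$$w_x+w^2=z^2-2u.$$

The $\rho_j$ are polynomials in $u,u_x,\dots$. Differentiation gives

$$(D+2w)Xw=-2Xu,\qquad (D+2w)D\big(aw-\tfrac12a_x\big)=-\tfrac12(K-\mu D)a.$$

The right sides agree by (12). The operator $D+2w$ is injective on formal Laurent series in $1/z$, as one sees from the leading term. Therefore

$$X\rho=D\big(aw-\tfrac12a_x\big)=a_x(z+\rho)-a(2u+2z\rho+\rho^2)-\tfrac12a_{xx}.$$

From here to the end of Step 2 we set $x=0$. The polynomial $a$ has degree $\deg S$ in $\mu$, and its leading coefficient is a nonzero constant. Divide by $2za$ and put $\epsilon=1/z$. We obtain

$$\rho=\epsilon^\nu(\alpha_1\rho_t+\alpha_2\rho_y)+\epsilon(\beta_0+\beta_1\rho+\beta_2\rho^2),\qquad \nu=2(\deg S-d)+1\ge3. \tag{13}$$

The coefficients $\alpha_i,\beta_i$ are holomorphic in $(t,y,\epsilon)$ near $U\times\{0\}$.

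*Step 2: a Gevrey estimate.* Take a ball of radius at most $1$ with closure in $U$, and let $\delta$ be the distance to its boundary. We use Nagumo's norms $\|g\|_j=\sup\delta^j|g|$ [19]. They decrease with $j$ and satisfy

$$\|gh\|_{i+j}\le\|g\|_i\|h\|_j,\qquad \|g_t\|_{j+1},\ \|g_y\|_{j+1}\le e(j+1)\|g\|_j.$$

The last bound is Cauchy's estimate on a disc of radius $\delta/(j+1)$.

Choose $M$ so that the coefficients of $\epsilon^j$ in $\alpha_i,\beta_i$ are bounded by $M^{j+1}$ on the ball. Put $r_j=\|\rho_j\|_j/(j!)^{1/\nu}$. We have $(i+1)^\nu i!\le(i+\nu)!$ and $i!\,j!\le(i+j)!$. So (13) shows, by induction on $j$, that $\sum r_j\epsilon^j$ is majorized by the solution of

$$r=\frac{M}{1-M\epsilon}\big(6\epsilon^\nu r+\epsilon(1+r+r^2)\big),\qquad r(0)=0.$$

This solution is holomorphic at $\epsilon=0$ by the implicit function theorem. Hence $|\rho_j|\le C^j(j!)^{1/\nu}$, locally uniformly on $U$. Since $\nu>1$, the function

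$$\Gamma(s;t,y)=\frac12\sum_{j\ge1}(-1)^{j+1}\rho_j(0,t,y)\frac{s^j}{j!}$$

is holomorphic on $\mathbb C\times U$.

*Step 3: a Gelfand–Levitan equation.* We recover $u$ from $\Gamma$, which is a holomorphic counterpart of the amplitude used in [20]. Fix $(t,y)$. Let $h(x,z)$ solve

$$h_{xx}+2uh=z^2h,\qquad h(0)=1,\quad h_x(0)=z.$$

The classical transformation operator [21, §1.2] gives

$$h=e^{zx}+\int_{-x}^xT(x,\xi)e^{z\xi}d\xi.$$

Here $T$ solves the Goursat problem

$$T_{xx}-T_{\xi\xi}+2uT=0,\qquad T(x,x)=-\int_0^xu\,dx,\qquad T(x,-x)=0,$$

so $T$ is holomorphic near the origin. Put $L(x,\xi)=T(x,\xi)-T(x,-\xi)$ and $\gamma=\rho(0,z)/(2z)$.

In the ring $\mathbb C((1/z))[[x]]$ we have

$$h(x,z)+\gamma\,\big(h(x,z)-h(x,-z)\big)=\exp\Big(zx+\int_0^x\rho\,dx\Big), \tag{14}$$

because both sides solve the same equation with the same initial data. Let $[\ ]_+$ denote the polynomial part in $z$, taken in each Taylor coefficient. Comparing Taylor series shows that

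$$[\gamma e^{-zs}]_+=\int_0^s\Gamma(s-s')e^{-zs'}ds'.$$

Multiply (14) by $e^{-zx}$ and apply $[\ ]_+$. The right side becomes $1$, and we get

$$\int_{-x}^x\Big(T(x,\xi)-\Gamma(x+\xi)+\int_{-x}^\xi\Gamma(\xi-\eta)L(x,\eta)\,d\eta\Big)e^{-z(x-\xi)}d\xi=0.$$

The left side is holomorphic in $x$ near $0$, so this formal identity holds for small $x>0$ and all $z$. By uniqueness for the Laplace transform, the expression in parentheses vanishes. Subtract from it the same expression with $-\xi$ in place of $\xi$. As $L$ is odd in $\xi$, we find for $0\le\xi\le x$ that

$$L(x,\xi)+\Theta(x,\xi)+\int_0^xL(x,\eta)\Theta(\eta,\xi)\,d\eta=0, \tag{15}$$

where $\Theta(\xi,\eta)=\Gamma(|\xi-\eta|)-\Gamma(\xi+\eta)$.

*Step 4: the determinant.* Let $\tau$ be the Fredholm determinant of $1+\Theta$ on $[0,x]$. Its logarithmic derivative in $x$ is the kernel of $(1+\Theta)^{-1}\Theta$ at $(x,x)$. By (15), for small $x>0$,

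$$\tau_x/\tau=-L(x,x)=v(x,t,y)-v(0,t,y).$$

Rescaling the interval gives

$$\tau=\sum_{j\ge0}\frac{x^j}{j!}\int_{[0,1]^j}\det\Big[\Gamma(x|\xi_b-\xi_c|)-\Gamma(x\xi_b+x\xi_c)\Big]_{b,c=1}^{j}\,d\xi .$$

Each term is holomorphic on $\mathbb C\times U$. By Hadamard's inequality the series converges locally uniformly there. The function $f=e^{xv(0,t,y)}\tau$ has the required properties. ∎

**Corollary 2.** *Let $n\ge1$.*

*(i) Arbitrary holomorphic data $D^jv(0,t,y)$ on $U$, $0\le j\le2n+3$, determine a unique solution of (3) that is holomorphic near $\{0\}\times U$ and meromorphic on $\mathbb C\times U$. Entire data give a solution meromorphic on $\mathbb C^3$.*

*(ii) Let a solution be holomorphic, possibly multivalued, off a non-characteristic complex hypersurface. Near each point of the hypersurface it is single-valued and meromorphic.*

*Proof.* Part (i) follows from the Cauchy–Kovalevskaya theorem and Theorem 4. For (ii), a hypersurface $\phi=0$ is non-characteristic exactly when $\phi_x\neq0$, so it is locally a graph $x=\varphi(t,y)$. For small $U$, choose a nearby set $\{x_0\}\times U$ that misses the graph, and apply Theorem 4 to any branch there. ∎

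The hypothesis $\deg S>d$ cannot be dropped. For $n=0$, every function $v=g(x-t)$ solves (3).

**2. Branches, resonances and compatibility conditions.**

Let $\phi=x-\varphi(t,y)$. We consider formal Laurent series in $\phi$ whose coefficients are holomorphic functions of $(t,y)$.

**Theorem 5.** *Let $n\geq1$. A series solution of (3) with a pole has the form $v=\sum_{j\ge0}v_j\phi^{j-1}$, with $v_0=m(m+1)/2$ and $1\le m\le n+1$. The resonances of the $m$-th branch are the $2n+4$ distinct integers*

$$\begin{gathered}-1,-3,\dots,1-2m;\qquad 1;\qquad 2,4,\dots,2(n+1-m);\\ 2m+3,\,2m+5,\dots,2n+3;\qquad 2n+4,\,2n+6,\dots,2n+2m+4.\end{gathered}\tag{16}$$

*The third and fourth groups are empty when $m=n+1$. On every branch, $\varphi$ and the $v_r$ at positive resonances can be chosen arbitrarily, and they determine a unique formal solution.*

For $n=1,2,3$, the list (16) reproduces the resonances found in [4].

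*Proof. Leading order.* If $v$ has a pole of order at least $2$, the term $D(u^{n+2})$ is more singular than all others. So the pole is simple, and the dominant part of $E_n$ is $DG_{n+1}$. For $u=-v_0x^{-2}$ we have

$$Kx^s=(s-1)\big(s(s-2)-8v_0\big)x^{s-3}.$$

It follows that $DG_{n+1}$ is a nonzero constant times $x^{-2n-5}\prod_{m=0}^{n+1}\big(v_0-\tfrac12m(m+1)\big)$. This gives the stated values of $v_0$.

Call the coefficient of $\phi^{j-2n-5}$ in $E_n[v]$ *level $j$*. For $j\geq1$ it equals $J(j)v_j$ plus terms that depend only on $\varphi,v_0,\dots,v_{j-1}$ and their derivatives. The polynomial $J$ is monic of degree $2n+4$, and its roots are the resonances.

*A residue identity.* We claim the following.

> $(\ast)$ Let $v$ be any series with $v_0=m(m+1)/2$ and $v_3=v_5=\dots=v_{2m+1}=0$. Let $r$ be a positive member of (16) or one of $3,5,\dots,2m+1$. If all levels below $r$ vanish, then level $r$ vanishes.

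The condition on $v$ is the Duistermaat–Grünbaum condition [22] for the absence of logarithms. Indeed, substituting $\psi=\sum b_i\phi^{i-m}$ into $\psi_{xx}+2u\psi=\frac14\mu\psi$ gives

$$i(i-2m-1)b_i=\tfrac14\mu\,b_{i-2}-2\sum_{j\ge2}(j-1)v_jb_{i-j}.$$

The right side vanishes for odd $i\le2m+1$. So there are solutions $\psi_-=\phi^{-m}(1+\cdots)$ and $\psi_+=\phi^{m+1}(1+\cdots)$. In each of them, the coefficient $i$ steps after the leading one is a polynomial in $\mu$ of degree at most $i/2$.

Let $\chi=\psi\tilde\psi$ be one of $\psi_-^2$, $\psi_-\psi_+$, $\psi_+^2$. Its order in $\phi$ is $s_0=-2m$, $1$ or $2m+2$ respectively. Write $\chi=\sum\mu^j\chi^{(j)}$, so that $\chi^{(j)}=O(\phi^{s_0+2j})$.

Since $(K-\mu D)\chi=0$, we have $K\chi^{(j+1)}=D\chi^{(j)}$. Thus, if $\chi^{(j)}$ has exact order $s_0+2j\ne0$, then $\chi^{(j+1)}$ has exact order $s_0+2j+2$. We obtain series $\chi^{(j)}$ of every exact order $s$ in the list

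$$-2m,\,-2m+2,\dots,0;\qquad 1,3,5,\dots;\qquad 2m+2,\,2m+4,\dots. \tag{17}$$

The operator $K-\mu D$ is skew-adjoint, so $\chi\,(K-\mu D)a$ has zero residue in $\phi$. Applying $X$ to the equation for $\psi$ gives

$$-2\chi\,Xu=D\big(\tilde\psi\,DX\psi-(X\psi)D\tilde\psi\big),$$

which also has zero residue. Since $4E_n=4Xu-(K-\mu D)a$, it follows that $\operatorname{res}\chi^{(j)}E_n=0$ for all $j$.

For each $r$ in $(\ast)$, the number $s=2n+4-r$ occurs in (17). If the levels below $r$ vanish, the corresponding residue is a nonzero multiple of level $r$. This proves $(\ast)$.

*Resonances.* Apply $(\ast)$ to $v=v_0/x+x^{r-1}$, where $r$ is a positive member of (16). Level $r$ equals $J(r)$, so $J(r)=0$.

The linearization of $G_{n+1}$ at $u=-v_0x^{-2}$ sends $x^s$ to $\pi(s)x^{s-2n-2}$ for a polynomial $\pi$, and

$$J(r)=(r-1)(r-2n-4)\,\pi(r-2).$$

This linearization is formally self-adjoint, because $G_{n+1}$ is a variational derivative. Hence $\pi(s)=\pi(2n+1-s)$. The roots $r=2n+4+2i$, $1\le i\le m$, therefore give the roots $r=1-2i$. We have found $2n+4$ distinct roots of $J$, so (16) is complete.

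*Compatibility.* Choose $v_1,v_2,\dots$ in turn. To apply $(\ast)$, set the coefficients not yet chosen equal to zero.

- If $j$ is a resonance, level $j$ vanishes for every choice of $v_j$, by $(\ast)$.
- If $j\in\{3,5,\dots,2m+1\}$, the choice $v_j=0$ makes level $j$ vanish, by $(\ast)$. It is the only choice, since $J(j)\neq0$.
- For every other $j$ we have $J(j)\ne0$, and level $j$ determines $v_j$.

The hypothesis of $(\ast)$ is preserved at each step, which completes the induction. ∎

The principal branch $m=1$ contains $2n+4$ arbitrary functions of $(t,y)$, which equals the order of (3).

## 5 Conclusion

The conjecture of Gürses and Pekcan holds for every $n$. Their observation that only the dispersion relation changes has a converse: the recursion operator produces every dispersion relation for which the KdV soliton formula satisfies a polynomial equation. For the $2+1$ KdV($2n+4$) equations the solitons determine the equation. The substitution $v=f_x/f$, with $f$ entire in $x$, applies to every local holomorphic solution.

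Two points are not settled here. Corollary 1 gives approximation of finite jets, and we have not proved locally uniform approximation by solitons. The series of Theorem 5 are formal, as in the usual test; Theorem 4 does not rely on their convergence.
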